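\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{\textbf{The coupon-collector time of an arbitrary graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(G\) be a graph on \(n\) vertices, none of them isolated. In
the graph coupon-collector process, uniformly random vertices are
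drawn one after another, and each covers a random uncovered neighbor
when it has one. We determine the expected duration \(\cc(G)\) of
this process, up to an absolute constant factor, for every graph. It
has order \(nt_G\), where \(t_G\) is read off from an explicit
differential equation with one unknown per vertex. The same equation
gives the probability that any prescribed set is still not fully
covered, up to a constant factor and a constant rescaling of time.
Consequently, the order of \(\cc(G)\) depends only on the fractional
isomorphism class of \(G\) and can be computed deterministically in
polynomial time. We also find \(\cc(G)\) asymptotically for regular
graphs with small codegrees. For the \(d\)-dimensional hypercube it
equals \((1+\log2+o(1))2^d\).
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let \(G\) be a finite simple graph with vertex set \(V\), order \(n\)
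and no isolated vertices. Write \(N(v)\) for the open neighborhood of
\(v\). The graph coupon-collector process begins with no vertex
covered. Each step draws a uniformly random \(v\in V\), independently
of the past, and covers a uniformly random uncovered member of
\(N(v)\). The step is wasted if there is no such member. The expected
number of steps needed to cover \(V\) is denoted by \(\cc(G)\). The
basic question about this process is the following.

\begin{problem}
Given a graph \(G\), determine the order of magnitude of \(\cc(G)\).
\end{problem}

The process originates in the work of Adler, Halperin, Karp, and
Vazirani \cite{Adler2003} on load balancing in peer-to-peer networks.
In their version an uncovered sampled vertex covers itself. They
proved that \(O(n)\) steps suffice on the hypercube, on random regular
graphs of degree \(\Omega(\log n)\), and on all regular graphs of
degree \(\Omega(\log n\log\log n)\). Alon \cite[Section~6]{Alon2008}
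gave upper bounds for expanders and showed that every \(d\)-regular
graph satisfies
\begin{equation}\label{eq:alon}
 \cc(G)\ge n-\frac nd+\frac nd\log\frac nd.
\end{equation}
Dimitrov and Plaxton \cite{DimitrovPlaxton2013} matched the order of
\eqref{eq:alon} on nearly regular graphs for a different selection
rule, based on random ranks. Deng and Wang \cite{DengWang2026}
disproved Alon's conjecture that unions of cliques are the slowest
regular graphs, and found the slowest graphs of degree two. They also
refuted the estimate \(n+O((n\log n)/d)\), leaving the weaker estimate
\(O(n+(n\log n)/d)\) undecided. All these estimates for the expected
time concern regular or nearly regular graphs.

We solve the problem for all graphs. For a vector \(x=(x_u)_{u\in V}\)
and a set \(A\subseteq V\), write \(x_A=\sum_{u\in A}x_u\). The
\emph{mean-field equation} of \(G\) is
\begin{equation}\label{eq:mean-field}
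 x_u'(t)=-x_u(t)\sum_{v\sim u}\frac1{1+x_{N(v)}(t)},
 \qquad x_u(0)=1\qquad(u\in V).
\end{equation}
Its solution decreases strictly to zero. Let \(t_G\) be the time at
which \(x_V(t_G)=1/2\).

\begin{theorem}\label{thm:main}
Every finite simple graph \(G\) on \(n\) vertices, none of them
isolated, satisfies
\begin{equation}\label{eq:main-expectation}
 \frac{nt_G}{128000}\le\cc(G)\le48\,nt_G.
\end{equation}
Furthermore, suppose that the vertices are sampled by independent
Poisson clocks of rate \(1\), and let \(U_t\) be the uncovered set at
time \(t\). Then, for every \(A\subseteq V\) and \(t\ge0\),
\begin{equation}\label{eq:main-tail}
 \frac14\min\{1,x_A(16000\,t)\}
 \le\Pp(A\cap U_t\ne\varnothing)\le x_A(t/24).
\end{equation}
\end{theorem}

The constants have not been optimized. Theorem~\ref{thm:main} does for
this process what the theorem of Ding, Lee, and Peres
\cite{DingLeePeres2012} does for the cover time of a random walk: it
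gives the order on every graph, together with a deterministic
constant-factor approximation algorithm. It also shows that
fractionally isomorphic graphs have coupon-collector times of the same
order, however much they differ in expansion or girth. Regular graphs
are the case in which \eqref{eq:mean-field} reduces to a single
equation, and there the order is \(n+(n\log n)/d\). A separate
argument shows that \eqref{eq:alon} is asymptotically exact when the
codegrees are \(o(d)\), which gives the sharp constant for the
hypercube.

The differential equation method \cite{Wormald1995} applies to
concentrated quantities, and vertexwise mean-field approximations are
known to have small additive error when individual interactions are
weak \cite{HorvathKeliger2022,KeligerRath2024}. Neither situation
holds here. A single vertex can change the covering rate of another by
a constant factor, and \eqref{eq:main-tail} concerns arbitrarily small
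probabilities. We prove each half of \eqref{eq:main-tail} by
strengthening it to an inequality for all sets of vertices, with an
individual deadline for each vertex. We then consider the worst
violation of the stronger inequality. Its extremality controls the
remaining vertices, and this control shows that there is no violation.

\section{Preliminaries and the mean-field equation}
\label{sec:preliminaries}

Logarithms are to base \(e\). We work with the continuous-time process
of Theorem~\ref{thm:main}. Let \(\tau_w\) be the time at which \(w\)
is covered, so that \(U_t=\{w:\tau_w>t\}\), and put
\(T_G=\max_w\tau_w\). The clocks together ring at rate \(n\), and the
ring times are independent of the sampled vertices. Hence, as in
\cite[Lemma~2.4]{DengWang2026},
\begin{equation}\label{eq:poisson}
 \cc(G)=n\E T_G=n\int_0^\infty\Pp(U_t\ne\varnothing)\dd t.
\end{equation}
An uncovered vertex \(w\) is covered at rate
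\(\sum_{v\sim w}1/|N(v)\cap U_t|\). Put
\[
 \phi_v(A,t)=\frac{|N(v)\cap U_t\cap A|}{|N(v)\cap U_t|},
\]
with the convention \(0/0=0\). Coverings in a set \(A\) then occur at
total rate \(\sum_v\phi_v(A,t)\). We begin with three standard tools.

\begin{lemma}\label{lem:martingale}
Let \((M_t)_{0\le t\le h}\) be a deterministic, piecewise constant
family of subsets of \(V\). Put
\[
 J=\#\{w:\tau_w\le h,\ w\in M_{\tau_w}\},\qquad
 I=\int_0^h\sum_v\phi_v(M_t,t)\dd t.
\]
Every event \(E\) of positive probability satisfies
\[
 -\log\Pp(E)\ge\tfrac12\E[I\mid E]-(\log2)\,\E[J\mid E].
\]
\end{lemma}

\begin{proof}
As functions of the time horizon, \(J\) is a counting process with
bounded intensity and \(I\) is its compensator. Thus
\(2^{-J}e^{I/2}\) is a bounded martingale of mean \(1\). In
particular, \(\Pp(E)\,\E[2^{-J}e^{I/2}\mid E]\le1\). Now apply
Jensen's inequality.
\end{proof}

The second tool is the threshold construction used for epidemics by
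Sellke \cite{Sellke1983}.

\begin{lemma}\label{lem:thresholds}
Let \((X_w)_{w\in V}\) be independent \(\Exp(1)\) variables. The
covering process can be realized as a deterministic function of these
variables, by covering \(w\) at the first time \(t\) at which
\[
 \int_0^t\sum_{v\sim w}\frac{\mathrm ds}{|N(v)\cap U_s|}=X_w.
\]
In this realization, for all positive values of the thresholds and all
\(D\subseteq V\),
\begin{equation}\label{eq:service}
 \sum_{w\in D}X_w=\int_0^\infty\sum_v\phi_v(D,t)\dd t.
\end{equation}
\end{lemma}

\begin{proof}
At each covering time, given the past, the unused parts of the
thresholds of the uncovered vertices are independent \(\Exp(1)\)
variables. The construction therefore has the required transition
rates. Summing the defining identity over \(D\) gives
\eqref{eq:service}.
\end{proof}

The third is Finner's inequality \cite{Finner1992}. Let
\(\eta_1,\ldots,\eta_r\) be independent, and let \(g_j\ge0\) be
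finitely many bounded functions, where \(g_j\) depends only on
\((\eta_i)_{i\in I_j}\). If the weights \(\nu_j>0\) satisfy
\(\sum_{j:i\in I_j}\nu_j\le1\) for each \(i\), then
\(\E\prod_jg_j^{\nu_j}\le\prod_j(\E g_j)^{\nu_j}\). We use it in the
following form.

\begin{lemma}\label{lem:finner}
Let \(\eta_1,\ldots,\eta_r\) be independent, and let \((\Gamma,\nu)\)
be a finite measure space. Let \((f_\gamma)_{\gamma\in\Gamma}\) be a
bounded measurable family, where \(f_\gamma\) depends only on
\((\eta_i)_{i\in I_\gamma}\) and \(I_\gamma\) is measurable in
\(\gamma\). Suppose that \(\nu\{\gamma:i\in I_\gamma\}\le1\) for each
\(i\) and \(\E e^{f_\gamma}\le2\) for each \(\gamma\). Then
\[
 \E\exp\Bigl(\int_\Gamma f_\gamma\dd\nu\Bigr)\le2^{\nu(\Gamma)}.
\]
\end{lemma}

\begin{proof}
Split \(\Gamma\) into finitely many parts according to the value of
\(I_\gamma\), and discard the null parts. Let \(\nu_j\) be the measure
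of the \(j\)th part and \(\bar f_j\) the average of \(f_\gamma\) over
it. Convexity gives \(\E e^{\bar f_j}\le2\). Apply Finner's inequality
to \(g_j=e^{\bar f_j}\).
\end{proof}

Write \eqref{eq:mean-field} as \(x'=-F(x)\). On \([0,1]^V\), the
function \(F_u\) is Lipschitz, is nonincreasing in every coordinate
other than \(u\), and satisfies
\begin{equation}\label{eq:F-bounds}
 z_u/n\le F_u(z)\le nz_u.
\end{equation}
So there is a unique solution on \([0,\infty)\), and
\(e^{-nt}\le x_u(t)\le e^{-t/n}\). Summing the equations gives
\begin{equation}\label{eq:total-mass}
 -x_V'=\sum_v\frac{x_{N(v)}}{1+x_{N(v)}}.
\end{equation}

\begin{lemma}\label{lem:mean-field-time}
We have \(1/2\le t_G\le3n\) and
\[
 \frac{t_G}2\le\int_0^\infty\min\{1,x_V(t)\}\dd t\le2t_G.
\]
\end{lemma}

\begin{proof}
The function \(s/(1+s)\) is increasing and subadditive, and
\(\sum_vx_{N(v)}\ge x_V\). Hence \eqref{eq:total-mass} lies between
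\(1/3\) and \(n\) up to time \(t_G\), which proves the first
assertion. The lower bound on the integral is immediate. Since all
coordinates decrease, \(-x_u'/x_u\) increases. Thus \(-\log x_u\) is
convex and vanishes at zero. For integers \(k\ge1\), it follows that
\(x_V(kt_G)\le\sum_ux_u(t_G)^k\le2^{-k}\). Summing over the intervals
\([kt_G,(k+1)t_G]\), \(k\ge0\), gives the upper bound.
\end{proof}

The next lemma is the usual comparison principle for cooperative
systems. It is needed only for the applications.

\begin{lemma}\label{lem:comparison}
Let \(z:[0,\infty)\to[0,1]^V\) be locally Lipschitz, and let \(a>0\).
If \(z'\le-aF(z)\) almost everywhere, then \(z(t)\le x(at)\). If
\(z(0)=x(0)\) and \(z'\ge-aF(z)\) almost everywhere, then
\(z(t)\ge x(at)\).
\end{lemma}

\begin{proof}
In the first case, put \(p(t)=x(at)\) and \(g_u=(z_u-p_u)_+\). Almost
everywhere on \(\{g_u>0\}\),
\[
 g_u'\le a\bigl(F_u(p)-F_u(z)\bigr)
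 \le a\bigl(F_u(p)-F_u(p+g)\bigr)\le Cg_V
\]
for a constant \(C\). Since \(g(0)=0\), Gronwall's inequality gives
\(g=0\). In the second case, interchange \(z\) and \(p\).
\end{proof}

In each of the next two sections we fix a speed \(a>0\) and write
\[
 p_w(t)=x_w(at),\qquad y_w(t)=-\log p_w(t),\qquad
 b_v(t)=1+p_{N(v)}(t).
\]
Then \(y_w\) increases from \(0\) to \(\infty\), and
\begin{equation}\label{eq:hazard}
 y_w'(t)=a\sum_{v\sim w}\frac1{b_v(t)}.
\end{equation}

\section{Joint survival probabilities}\label{sec:upper}

In this section \(a=1/24\). For a vector of deadlines
\(\sigma\in[0,\infty)^V\), let \(E_\sigma\) be the event that
\(\tau_w>\sigma_w\) for every \(w\). Put
\[
 S_t=\{w:\sigma_w>t\},\qquad s_v(t)=|N(v)\cap S_t|,\qquad
 R(\sigma)=a\int_0^\infty\sum_v
     \frac{\min\{s_v(t),b_v(t)\}}{b_v(t)}\dd t.
\]
We shall prove that \(\Pp(E_\sigma)\le e^{-R(\sigma)}\). Without the
minimum, \(R(\sigma)\) would equal \(\sum_wy_w(\sigma_w)\), as it
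would for independent vertices. The minimum reflects the fact that one
clock covers vertices at total rate at most \(1\).

Let \(\sigma^{w,t}\) be obtained from \(\sigma\) by replacing
\(\sigma_w\) with \(\max\{\sigma_w,t\}\). The first lemma measures how
far the resulting increase in \(R\) falls short of \(y_w(t)\).

\begin{lemma}\label{lem:loss}
Fix \(\sigma\), and put
\(L_w(t)=y_w(t)-\bigl(R(\sigma^{w,t})-R(\sigma)\bigr)\). Then \(L_w\)
is Lipschitz and nondecreasing, \(L_w(0)=0\), and
\[
 \sum_w\int_0^\infty p_w(t)L_w'(t)\dd t\le R(\sigma).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hazard} and the definition of \(R\),
\[
 L_w(t)=a\int_0^t\sum_{v\sim w}\frac{\ell_{v,w}(r)}{b_v(r)}\dd r,
\]
where
\[
 \ell_{v,w}(r)=
 \begin{cases}
  1,&w\in S_r,\\
  1-\min\{s_v(r)+1,b_v(r)\}+\min\{s_v(r),b_v(r)\},&w\notin S_r.
 \end{cases}
\]
These numbers lie in \([0,1]\), which proves the first assertions.
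For the last one, it suffices to show that at every time \(r\),
\[
 \sum_{w\in N(v)}p_w\ell_{v,w}\le\min\{s_v,b_v\}.
\]
The left side is always at most \(p_{N(v)}=b_v-1\). This settles the
case \(s_v>b_v-1\). If \(s_v\le b_v-1\), then \(\ell_{v,w}=0\) for
\(w\notin S_r\), and each of the remaining \(s_v\) terms is at most
\(1\).
\end{proof}

\begin{proposition}\label{prop:survival}
For every \(\sigma\in[0,\infty)^V\), we have
\(\Pp(E_\sigma)\le e^{-R(\sigma)}\).
\end{proposition}

\begin{proof}
Fix \(h>0\). The function \(\Pp(E_\sigma)e^{R(\sigma)}\) is positive
on \([0,h]^V\). It is continuous, because the covering times have no
atoms. Choose \(\sigma\) maximizing it. It is enough to prove the
inequality for this \(\sigma\).

For \(t\le h\), we have
\(E_{\sigma^{w,t}}=E_\sigma\cap\{\tau_w>t\}\). Maximality therefore
gives
\begin{equation}\label{eq:conditional-marginal}
 \Pp(\tau_w>t\mid E_\sigma)
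 \le e^{R(\sigma)-R(\sigma^{w,t})}=p_w(t)e^{L_w(t)}.
\end{equation}
We apply Lemma~\ref{lem:martingale} to \(E_\sigma\) and the
deterministic sets
\[
 M_t=S_t\cup\{w:L_w(t)>1\}\qquad(0\le t\le h).
\]

We first bound \(J\) from above. Let \(H=\{w:L_w(h)>1\}\). For
\(w\in H\), let \(\rho_w\) be the first time at which \(L_w=1\). On
\(E_\sigma\), no vertex \(w\) belongs to \(S_{\tau_w}\). Hence every
vertex counted by \(J\) lies in \(H\) and satisfies
\(\tau_w>\rho_w\). By \eqref{eq:conditional-marginal}, the
monotonicity of \(p_w\), and Lemma~\ref{lem:loss},
\begin{equation}\label{eq:J}
 \E[J\mid E_\sigma]\le e\sum_{w\in H}p_w(\rho_w)
 \le e\sum_{w\in H}\int_0^{\rho_w}p_w(t)L_w'(t)\dd t
 \le eR(\sigma).
\end{equation}

Next we bound \(I\) from below. Fix \(v\) and \(t\le h\) with
\(s_v(t)\ge1\), and put \(j=|(N(v)\cap U_t)\setminus M_t|\). Every
\(w\notin M_t\) has \(L_w(t)\le1\), so
\eqref{eq:conditional-marginal} gives \(\E[j\mid E_\sigma]\le eb_v\).
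On \(E_\sigma\) we have \(S_t\subseteq U_t\cap M_t\), and therefore
\(\phi_v(M_t,t)\ge s_v/(s_v+j)\). This expression is convex and
decreasing in \(j\). Thus
\[
 \E[\phi_v(M_t,t)\mid E_\sigma]\ge\frac{s_v}{s_v+eb_v}
 \ge\frac{s_v}{4\max\{s_v,b_v\}}=\frac{\min\{s_v,b_v\}}{4b_v}.
\]
Since \(s_v(t)=0\) for \(t\ge h\), summing and integrating gives
\(\E[I\mid E_\sigma]\ge R(\sigma)/(4a)=6R(\sigma)\). Together with
\eqref{eq:J} and Lemma~\ref{lem:martingale}, this yields
\[
 -\log\Pp(E_\sigma)\ge(3-e\log2)R(\sigma)\ge R(\sigma).\qedhere
\]
\end{proof}

\section{Early coverings and the lower bound}\label{sec:lower}

In this section \(a=16000\) and \(\varepsilon=1/2000\). Realize the
process as in Lemma~\ref{lem:thresholds}, and put
\[
 Y_t=\{w:X_w>1+y_w(t)\},\qquad B=\{w:w\in Y_{\tau_w}\}.
\]
The sets \(Y_t\) decrease with \(t\). At a fixed time, the vertices
belong to \(Y_t\) independently, with probabilities \(p_w(t)/e\). We
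call the vertices of \(B\) \emph{early}: they are covered before they
leave \(Y_t\). The definitions give
\begin{equation}\label{eq:inclusions}
 Y_t\setminus B\subseteq U_t,\qquad B\cap U_t\subseteq Y_t.
\end{equation}

For \(D\subseteq V\) and \(\xi\in(1,\infty)^D\), let \(\Pp_{D,\xi}\)
be the law under which \(X_w=\xi_w\) for \(w\in D\), while the other
thresholds remain independent \(\Exp(1)\) variables. We shall show
that \(\Pp_{D,\xi}(D\subseteq B)\le\varepsilon^{|D|}\).

Fix a nonempty \(D\) and such a vector \(\xi\). Define the
deterministic quantities
\[
 W=\sum_{w\in D}\xi_w>|D|,\qquad s_v(t)=|N(v)\cap D\cap Y_t|,
\]
and the deterministic set
\[
 \Gamma=\bigl\{(v,t):s_v(t)\ge1,\
            p_{N(v)\setminus D}(t)\ge b_v(t)/2\bigr\}.
\]
This set is bounded in time, since \(D\cap Y_t\) is eventually empty.
We give \(V\times[0,\infty)\) the product of counting measure and
Lebesgue measure. Put
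\begin{align*}
 Z_1&=\int_\Gamma
   \one\bigl\{|(N(v)\setminus D)\cap Y_t|<b_v(t)/100\bigr\},\\
 Z_2&=\int_\Gamma
   \one\bigl\{|(N(v)\setminus D)\cap Y_t\cap B|>b_v(t)/200\bigr\}.
\end{align*}
These record the two ways in which a neighborhood can have far fewer
uncovered vertices than predicted. Either it has few large thresholds,
or it has many early vertices.

\begin{lemma}\label{lem:dichotomy}
We have
\begin{equation}\label{eq:Gamma-mass}
 \int_\Gamma\frac1{b_v}\le\frac Wa.
\end{equation}
If \(D\subseteq B\), then \(Z_1\ge W/4\) or \(Z_2\ge W/4\).
\end{lemma}

\begin{proof}
A vertex \(w\in D\) lies in \(Y_t\) exactly when \(y_w(t)<\xi_w-1\).
Also \(\int_0^\infty p_wy_w'\dd t=1\). Hence \eqref{eq:hazard} gives
\begin{equation}\label{eq:budgets}
 \int_0^\infty\sum_v\frac{s_v}{b_v}\dd t=\frac{W-|D|}a,\qquad
 \int_0^\infty\sum_v\frac{p_{N(v)\cap D}}{b_v}\dd t=\frac{|D|}a.
\end{equation}
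The first identity implies \eqref{eq:Gamma-mass}.

Suppose that \(D\subseteq B\). By \eqref{eq:inclusions}, the numerator
of \(\phi_v(D,t)\) is at most \(s_v(t)\), so only pairs with
\(s_v(t)\ge1\) contribute to \eqref{eq:service}. If such a pair lies
outside \(\Gamma\), then \(1+p_{N(v)\cap D}>b_v/2\), and
\[
 \phi_v(D,t)\le1\le\frac{2(s_v+p_{N(v)\cap D})}{b_v}.
\]
If it lies in \(\Gamma\) and is counted by neither \(Z_1\) nor
\(Z_2\), then \eqref{eq:inclusions} gives
\(|N(v)\cap U_t|\ge b_v/200\), and so
\(\phi_v(D,t)\le200s_v/b_v\). For the remaining pairs we use
\(\phi_v\le1\). By \eqref{eq:service} and \eqref{eq:budgets},
\[
 W\le\frac{202W}a+Z_1+Z_2\le\frac W2+Z_1+Z_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:few-thresholds}
We have \(\Pp_{D,\xi}(Z_1\ge W/4)\le\varepsilon^{|D|}/2\).
\end{lemma}

\begin{proof}
We first replace each threshold by a sequence of independent
indicators. For \(w\notin D\) and integers \(k\ge0\), let
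\(\eta_{w,k}\) be independent Bernoulli variables of mean
\(e^{-k-3}\). Put
\(\widetilde X_w=\max\{k+2:\eta_{w,k}=1\}\), with
\(\max\varnothing=0\). Since
\[
 \Pp(\widetilde X_w\ge k+2)\le\sum_{j\ge k}e^{-j-3}\le e^{-k-2},
\]
this variable is stochastically dominated by \(X_w\). We couple them,
independently for different \(w\), so that
\(X_w\ge\widetilde X_w\). If \(\eta_{w,\lfloor y_w(t)\rfloor}=1\),
then \(X_w\ge\lfloor y_w(t)\rfloor+2>1+y_w(t)\). Consequently
\[
 |(N(v)\setminus D)\cap Y_t|\ge C_{v,t},\qquad\text{where }
 C_{v,t}=\sum_{w\in N(v)\setminus D}\eta_{w,\lfloor y_w(t)\rfloor}.
\]

For \((v,t)\in\Gamma\), the mean \(\mu\) of \(C_{v,t}\) is at least
\(e^{-3}p_{N(v)\setminus D}\ge b_v/50\). The Chernoff bound
\(\Pp(C_{v,t}<\mu/2)\le e^{-\mu/8}\) therefore gives
\(\Pp(C_{v,t}<b_v/100)\le e^{-b_v/400}\). Thus
\[
 f_{v,t}=\frac{b_v(t)}{400}\,\one\{C_{v,t}<b_v(t)/100\}
 \qquad\text{satisfies}\qquad\E e^{f_{v,t}}\le2.
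\]

Let \(\nu\) be the measure on \(\Gamma\) with density \(a/b_v(t)\).
Its total mass is at most \(W\), by \eqref{eq:Gamma-mass}. The
variable \(\eta_{w,k}\) occurs in \(f_{v,t}\) only when \(v\sim w\)
and \(k\le y_w(t)<k+1\). By \eqref{eq:hazard}, these pairs have
\(\nu\)-measure at most \(1\). Only finitely many of the variables
occur, since \(\Gamma\) is bounded. As
\(\int f_{v,t}\dd\nu\ge aZ_1/400=40Z_1\), Lemma~\ref{lem:finner}
gives \(\E_{D,\xi}\,e^{40Z_1}\le2^W\). By Markov's inequality,
\[
 \Pp_{D,\xi}(Z_1\ge W/4)\le(2e^{-10})^W
 \le(\varepsilon/2)^{|D|}\le\varepsilon^{|D|}/2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:early}
For every \(D\subseteq V\) and \(\xi\in(1,\infty)^D\), we have
\(\Pp_{D,\xi}(D\subseteq B)\le\varepsilon^{|D|}\).
\end{proposition}

\begin{proof}
Put
\[
 \Lambda=\sup_{D,\xi}\varepsilon^{-|D|}\Pp_{D,\xi}(D\subseteq B).
\]
The empty set contributes \(1\), and
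\(\Lambda\le\varepsilon^{-n}<\infty\). Fix a nonempty \(D\) and a
vector \(\xi\).

Let \(D'\) be disjoint from \(D\). The event \(D'\subseteq Y_t\)
depends only on the thresholds in \(D'\), and it forces them to exceed
\(1\). Conditioning on these thresholds and applying the definition of
\(\Lambda\) to \(D\cup D'\), we obtain
\[
 \Pp_{D,\xi}(D\subseteq B,\ D'\subseteq Y_t\cap B)
 \le\Lambda\varepsilon^{|D|}\prod_{w\in D'}\varepsilon p_w(t).
\]
Put \(j=|(N(v)\setminus D)\cap Y_t\cap B|\). Summing over all
\(D'\subseteq N(v)\setminus D\) gives
\[
 \E_{D,\xi}\bigl[\one\{D\subseteq B\}2^j\bigr]
 \le\Lambda\varepsilon^{|D|}e^{\varepsilon b_v}.
\]
Since \((\log2)/200-\varepsilon>1/400\), it follows that
\[
 \Pp_{D,\xi}(D\subseteq B,\ j>b_v/200)
 \le\Lambda\varepsilon^{|D|}e^{-b_v/400}
 \le\frac{400\Lambda\varepsilon^{|D|}}{b_v}.
\]
Integrate over \(\Gamma\). By \eqref{eq:Gamma-mass} and Markov's
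inequality,
\[
 \Pp_{D,\xi}(D\subseteq B,\ Z_2\ge W/4)
 \le\frac4W\cdot400\Lambda\varepsilon^{|D|}\cdot\frac Wa
 =\frac{\Lambda\varepsilon^{|D|}}{10}.
\]
Lemmas~\ref{lem:dichotomy} and~\ref{lem:few-thresholds} now give
\(\varepsilon^{-|D|}\Pp_{D,\xi}(D\subseteq B)\le1/2+\Lambda/10\).
Taking the supremum, we find \(\Lambda\le\max\{1,1/2+\Lambda/10\}\).
As \(\Lambda\) is finite, this forces \(\Lambda=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:survival} with \(\sigma_u=t\) and all
other deadlines zero. Then \(s_v\le1\le b_v\), so \eqref{eq:hazard}
gives \(R(\sigma)=-\log x_u(t/24)\). Hence
\(\Pp(u\in U_t)\le x_u(t/24)\). Summing over \(A\) proves the upper
bound in \eqref{eq:main-tail}.

For the lower bound, we may assume that \(A\ne\varnothing\). Put
\(m=x_A(16000\,t)\) and \(Z=|(A\cap Y_t)\setminus B|\). The variable
\(|A\cap Y_t|\) is a sum of independent indicators with mean
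\(\mu=m/e\), so \(\E Z^2\le\mu+\mu^2\). Proposition~\ref{prop:early}
for single vertices gives \(\Pp(w\in B\mid w\in Y_t)\le\varepsilon\),
so \(\E Z\ge(1-\varepsilon)\mu\). By \eqref{eq:inclusions} and the
Cauchy--Schwarz inequality,
\[
 \Pp(A\cap U_t\ne\varnothing)\ge\Pp(Z>0)
 \ge\frac{(\E Z)^2}{\E Z^2}
 \ge(1-\varepsilon)^2\frac m{e+m}\ge\frac14\min\{1,m\}.
\]

Finally, take \(A=V\) in \eqref{eq:main-tail} and integrate, using
also that probabilities are at most \(1\). Identity
\eqref{eq:poisson} and Lemma~\ref{lem:mean-field-time} give
\eqref{eq:main-expectation}.
\end{proof}

\begin{remark}
The proof of \eqref{eq:main-tail} does not use that the clocks are
indexed by the vertices. One may take any finite family of sets
\(N(v)\) with union \(V\), with clocks of arbitrary rates
\(\lambda_v>0\). Read \(v\sim w\) as \(w\in N(v)\), and weight every
sum over \(v\) by \(\lambda_v\), including the sum in
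\eqref{eq:mean-field} and the measure on \(\Gamma\). Then
\eqref{eq:main-tail} holds with the same proof and constants. This
includes directed graphs and nonuniform sampling. It also includes
the set of empty bins in balanced allocation on an arbitrary
hypergraph, where each ball enters a least loaded bin of a random
edge and ties are broken uniformly; see \cite{Godfrey2008} for this
model.
\end{remark}

\section{Degree structure and uniform bounds}\label{sec:applications}

A partition \(V_1,\ldots,V_r\) of the vertices is \emph{equitable} if
every vertex of \(V_i\) has the same number \(d_{ij}\) of neighbors in
\(V_j\). Two graphs are fractionally isomorphic exactly when they have
equitable partitions with the same class sizes and the same numbers
\(d_{ij}\). Equivalently, they have the same iterated degree sequence
\cite{Ramana1994}.

\begin{corollary}\label{cor:fractional}
There is an absolute constant \(C\) such that \(\cc(G)\le C\cc(H)\)
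whenever \(G\) and \(H\) are fractionally isomorphic graphs without
isolated vertices.
\end{corollary}

\begin{proof}
By uniqueness, the solution of \eqref{eq:mean-field} on either graph
is constant on each class. Its value \(z_i\) on the \(i\)th class
solves
\[
 z_i'=-z_i\sum_j\frac{d_{ij}}{1+\sum_kd_{jk}z_k},\qquad z_i(0)=1.
\]
Thus \(t_G=t_H\), and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:degrees}
If \(G\) has minimum degree \(\delta\ge1\) and maximum degree
\(\Delta\), then
\[
 \cc(G)\le\frac{48n\bigl(\Delta+\log(2n)\bigr)}\delta.
\]
In particular, every \(d\)-regular graph satisfies
\(\cc(G)=\Theta(n+(n\log n)/d)\), with absolute implied constants.
\end{corollary}

\begin{proof}
Let \(z'=-\delta z/(1+\Delta z)\) with \(z(0)=1\), so that
\(\delta t=\Delta(1-z)-\log z\). Lemma~\ref{lem:comparison}, applied
to the vector with all coordinates equal to \(z\), gives
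\(x_u\le z\). Setting \(z=1/(2n)\) gives
\(t_G\le(\Delta+\log(2n))/\delta\). For a \(d\)-regular graph we have
\(x_u=z\), and hence \(t_G=1-1/(2n)+\log(2n)/d\).
\end{proof}

\begin{corollary}\label{cor:algorithm}
A deterministic polynomial-time algorithm approximates \(\cc(G)\)
within an absolute constant factor.
\end{corollary}

\begin{proof}
Use Euler's method with time step \(1/(2n)\). Starting from the
all-ones vector, replace \(z\) by \(z-F(z)/(2n)\), and round each
coordinate upward with relative error at most \(1/(4n^2)\). This
requires \(O(\log n)\) significant bits. By \eqref{eq:F-bounds}, the
actual decrease of \(z_u\) lies between \(F_u(z)/(4n)\) and
\(F_u(z)/(2n)\), and is at most \(z_u/2\).

Interpolate linearly between the grid times. During one step, each
\(F_u\) stays within a factor \(2\) of its initial value. Hence
\(-2F(z)\le z'\le-F(z)/4\), and Lemma~\ref{lem:comparison} gives
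\(x(2t)\le z(t)\le x(t/4)\). By Lemma~\ref{lem:mean-field-time}, the
first grid time with \(z_V\le1/2\) lies in \([t_G/2,5t_G]\) and is
reached after \(O(n^2)\) steps. Output \(n\) times this value.
\end{proof}

There are two evident obstacles to fast covering: a set that is much
larger than its neighborhood, and an abundance of vertices of low
degree. For irregular graphs these do not determine the answer. The
\emph{half graph} has vertices \(u_1,\ldots,u_m,v_1,\ldots,v_m\), with
\(u_i\sim v_j\) exactly when \(j\le i\). It has a perfect matching and
satisfies \(\sum_we^{-\deg w}<2\), so neither obstacle is present.

\begin{corollary}\label{cor:half-graph}
The half graph on \(n=2m\) vertices has \(\cc(G)=\Theta(n\log n)\).
\end{corollary}

\begin{proof}
The perfect matching and \eqref{eq:total-mass} give
\(-x_V'\ge x_V/2\), so \(t_G\le2\log(2n)\). For the other direction,
put \(L=me^{-2t}\), \(z_{u_i}=(1-i/L)_+\) and \(z_{v_j}=0\). For
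\(r\ge0\) we have \(\sum_{k\ge0}(r-k)_+\ge r(r+1)/2\), since the left
side interpolates the convex right side linearly between integers.
Hence \(z_{N(v_j)}\ge(L-j)(L-j+1)/(2L)\) for \(j<L\). For \(i<L\),
\[
 F_{u_i}(z)\le\Bigl(1-\frac iL\Bigr)
      \sum_{j=1}^i\frac{2L}{(L-j)(L-j+1)}
 =\frac{2i}L=-z_{u_i}'.
\]
Lemma~\ref{lem:comparison} gives \(x_{u_1}\ge1-1/L\). Therefore
\(t_G\ge\frac12\log(m/2)\).
\end{proof}

\section{Codegrees and the hypercube}\label{sec:hypercube}

For regular graphs in which neighborhoods overlap little, the leading
constant can also be determined. We use the linked differential
equations for the survival probabilities of vertex sets. Equations of
this kind are used for the Bass model in \cite{FibichLevin2024}.

\begin{theorem}\label{thm:codegree}
Let \(G\) be a \(d\)-regular graph on \(n\) vertices, \(d\ge2\), in
which any two distinct vertices have at most \(\kappa\le d/2\) common
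neighbors. Then
\begin{equation}\label{eq:codegree}
 n+\frac nd\Bigl(\log\frac nd-1\Bigr)\le\cc(G)
 \le n+\frac nd\bigl(\log(nd)+2\kappa+3\bigr).
\end{equation}
In particular, \(\cc(G)\sim n+(n\log n)/d\) as \(n\to\infty\),
provided that \(\kappa=o(d+\log n)\).
\end{theorem}

\begin{proof}
The lower bound is Alon's inequality \eqref{eq:alon}, whose short
proof we recall. When \(k\) vertices are uncovered, a step succeeds
with probability at most \(\min\{1,kd/n\}\). Hence
\[
 \cc(G)\ge\sum_{k=1}^n\max\Bigl\{1,\frac n{kd}\Bigr\}
 \ge\int_1^n\max\Bigl\{1,\frac n{sd}\Bigr\}\dd s
 =n-\frac nd+\frac nd\log\frac nd.
\]

For the upper bound, let \(S\) be a set of \(k\ge1\) vertices. Put
\(P_S(t)=\Pp(S\subseteq U_t)\) and \(s_v=|N(v)\cap S|\). Then
\[
 \sum_vs_v=kd,\qquad\sum_vs_v^2\le kd+k(k-1)\kappa,
\]
and
\[
 -P_S'(t)=\sum_{v:s_v>0}s_v\,
    \E\Bigl[\frac{\one\{S\subseteq U_t\}}{|N(v)\cap U_t|}\Bigr].
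\]
On the event \(S\subseteq U_t\), the denominator equals
\(s_v+\sum_{w\in N(v)\setminus S}\one\{w\in U_t\}\). The tangent-line
inequality \(1/j\ge2/k-j/k^2\) therefore gives
\begin{equation}\label{eq:hierarchy}
 -P_S'\ge\Bigl(d+\frac{(k-1)(d-\kappa)}k\Bigr)P_S
   -\frac1{k^2}\sum_vs_v\sum_{w\in N(v)\setminus S}P_{S\cup\{w\}}.
\end{equation}

Fix \(h>0\), and put
\[
 \lambda=\frac{d^2}{d-\kappa},\qquad
 g_k=d^2\max_{|S|=k}\int_0^he^{dt}P_S(t)\dd t\quad(1\le k\le n),
 \qquad g_{n+1}=0.
\]
Multiply \eqref{eq:hierarchy} by \(ke^{dt}\) and integrate over
\([0,h]\). Since \(P_S(0)=1\), and the coefficients \(s_v\) in the
double sum add up to at most \(kd^2\), we obtain
\begin{equation}\label{eq:integrated-hierarchy}
 ke^{dh}P_S(h)+(k-1)(d-\kappa)\int_0^he^{dt}P_S(t)\dd t
 \le k+g_{k+1}.
\end{equation}
For \(k\ge2\), this implies \(g_k\le\lambda(k+g_{k+1})/(k-1)\).
Iteration gives
\[
 g_2\le\sum_{k\ge2}\frac{k\lambda^{k-1}}{(k-1)!}
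 =(1+\lambda)e^\lambda-1.
\]
The case \(k=1\) of \eqref{eq:integrated-hierarchy} now shows that
\[
 \Pp(u\in U_h)\le(1+\lambda)e^{\lambda-dh}\qquad(u\in V,\ h>0).
\]
By the union bound,
\[
 \E T_G\le\int_0^\infty\min\{1,n(1+\lambda)e^{\lambda-dt}\}\dd t
 =\frac{\lambda+\log\bigl(n(1+\lambda)\bigr)+1}d.
\]
Since \(\kappa\le d/2\), we have \(\lambda\le d+2\kappa\) and
\(1+\lambda\le3d\). Identity \eqref{eq:poisson} gives
\eqref{eq:codegree}. The last assertion follows because
\(\log d=o(d+\log n)\) as \(n\to\infty\).
\end{proof}

\begin{corollary}\label{cor:hypercube}
The \(d\)-dimensional hypercube \(Q_d\) satisfies
\[
 \cc(Q_d)=\Bigl(1+\log2+O\Bigl(\frac{\log d}d\Bigr)\Bigr)2^d
 \qquad(d\to\infty).
\]
\end{corollary}

\begin{proof}
Take \(n=2^d\) and \(\kappa=2\) in Theorem~\ref{thm:codegree}.
\end{proof}

\begin{remark}
Some constant factor must be lost in Theorem~\ref{thm:main} and
Corollary~\ref{cor:fractional}, even for large degrees. Let
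\(d\to\infty\) through powers of two, and let \(H\) be a disjoint
union of copies of \(K_{d,d}\) on \(n=2^d\) vertices. Then
\(t_H=t_{Q_d}\). As observed in \cite{DengWang2026}, the time \(T_H\)
is the maximum of \(n/d\) independent sums, each of \(d\) independent
\(\Exp(d)\) variables. By Cram\'er's theorem, one such sum exceeds a
fixed \(t>1\) with probability \(e^{-d(t-1-\log t+o(1))}\). Since
\(3/2-\log(5/2)<\log2\), we get \(\cc(H)\ge(5/2-o(1))n\), whereas
\(\cc(Q_d)<1.7n\) for large \(d\).
\end{remark}

\end{document}
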